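\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\co{\colon\thinspace}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Br}{\mathbf{\Sigma}}
\newcommand{\boldA}{\mathbf{A}}
\newcommand{\boldK}{\mathbf{K}}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\Khred}{\widetilde{\operatorname{Kh}}{}}
\newcommand{\kh}{\varkappa}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A dimension count for strong inversions]{Khovanov homology, strong inversions\\ and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

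\begin{abstract}
Watson's invariant $\kh$ of strongly invertible knots, defined by an inverse limit of Khovanov homology groups, vanishes only for the trivial knot. We give a short proof of this theorem in which the graded stability theory for twisted tangle closures is replaced by Sylvester's rank inequality. The proof shows more: for a non-trivial knot, the dimension of $\kh$ is at least the dimension of knot Floer homology in the top Alexander grading.
\end{abstract}

\maketitle

Reduced Khovanov homology assigns a finite dimensional vector space $\Khred(L)$ to a link $L$ in the three-sphere \cite{Khovanov2000,Khovanov2003}. Its detection properties come from comparison with Floer homology. This is how Kronheimer and Mrowka show that it detects the trivial knot \cite{KM2011}. Earlier results for cables and other special families \cite{Hedden2009,HW2010} use a spectral sequence of Ozsv\'ath and Szab\'o for two-fold branched covers \cite{OSz-branch}. This note concerns a detection theorem of the second kind, and shows that all it requires of Khovanov homology, besides the spectral sequence, is a count of dimensions in the skein exact triangle.

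\subsection*{An invariant of strong inversions}
Let $h$ be a strong inversion on a knot $K$. The quotient of the knot exterior by $h$ is a tangle $T$, and closing $T$ after adding $i$ half-twists gives a link $T(i)$. Resolving one of these twists induces a map $\Khred(T(i+1))\to\Khred(T(i))$. Watson \cite{Watson2017} defines $\kh(K,h)$ to be the inverse limit of this system, modulo the elements that vanish for $i\ll0$. His main theorem is the following.

\begin{theorem}[Watson {\cite[Theorem 1]{Watson2017}}]\label{thm:unknot}
The invariant $\kh(K,h)$ of a strongly invertible knot is zero if and only if $K$ is trivial.
\end{theorem}

\subsection*{Results and earlier work}
We obtain the substantial direction of Theorem \ref{thm:unknot} from a lower bound, which we have not found in the literature.

\begin{theorem}\label{thm:bound}
If $h$ is a strong inversion on a knot $K$ of genus $g>0$, then
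\[\dim\kh(K,h)\ \ge\ \dim\HFK(K,g)\ >\ 0.\]
\end{theorem}

The main observation is this. For large $n$, the dimension of $\kh(K,h)$ is the rank of the composite $\Khred(T(n))\to\Khred(T(-n))$. Each of its $2n$ factors misses being an isomorphism by exactly one dimension, so
\[\dim\Khred(T(n))+\dim\Khred(T(-n))\ \le\ 2n+2\dim\kh(K,h).\]
Heegaard Floer homology bounds the left side from below by $2n+2\dim\HFK(K,g)$.

The idea of studying large surgeries of both signs through the branched cover spectral sequence is Watson's; see \cite[Section 3.3]{Watson2017} and its precursor in \cite[Section 4]{Watson2012}. His proof first establishes a stability lemma, which expresses $\Khred(T(n))$ as an iterated mapping cone and tracks the diagonal grading through it. He then splits $\kh(K,h)$ off as a summand and shows that the complement is thin. When $\kh(K,h)=0$, the determinant identifies the surgeries as L-spaces, and he concludes with the equality $\tau=g$ for L-space knots \cite{OSz-lens}. Later, Kotelskiy, Watson and Zibrowius related $\dim\kh(K,h)$ to $\dim\Khred(T(n))$ by way of immersed curves and their classification \cite{KWZ-strong,KWZ-linear}. Baker, Kegel and McCoy \cite[Section 2]{BKM} compute $\kh$ as the image of a finite composite, using the one dimensional kernels and cokernels together with Watson's stability results.

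Our proof of Theorem \ref{thm:bound} uses no stability, no thinness and no grading on Khovanov homology. Nor does it use $\tau$ or the structure theorem for L-space knots, whose place is taken by one connecting homomorphism. It does still rely on Floer homology, namely on the spectral sequence, the large surgery formula, and the symmetry and genus detection properties of $\HFK$. All of these underlie the original proof as well.

\subsection*{Organization}
Section \ref{sec:Kh} recalls the two facts about Khovanov homology that we need. Section \ref{sec:limit} defines $\kh$ and proves the inequality displayed above. Both theorems are proved in Section \ref{sec:detect}, and Section \ref{sec:example} works through the trefoil.

\section{Khovanov homology}\label{sec:Kh}

All coefficients are in $\bF=\bZ/2\bZ$. We normalise the quantum grading $q$ as in \cite{Watson2017}; the homology of the trivial knot is $\bF$, supported in $q=0$.

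Suppose that $L_+$ and $L_0$ are the links given by a diagram with a distinguished positive crossing and by its oriented resolution, and let $L_1$ be the other resolution. There is an exact triangle \cite{Khovanov2000,Khovanov2003}
\begin{equation}\label{eq:triangle}
\cdots\longrightarrow\Khred(L_1)\longrightarrow\Khred(L_+)\overset{f}{\longrightarrow}\Khred(L_0)\longrightarrow\Khred(L_1)\longrightarrow\cdots
\end{equation}
in which $f$ preserves the homological grading and lowers $q$ by $\frac12$. This shift will be used only to compute $\kh$ for the trivial knot.

Write $\Br_L$ for the two-fold cover of $S^3$ branched over $L$. The spectral sequence of Ozsv\'ath and Szab\'o \cite[Corollary 1.2]{OSz-branch} gives, for every link $L$,
\begin{equation}\label{eq:cover}
\dim\HFhat(\Br_L)\le\dim\Khred(L).
\end{equation}

\section{The inverse limit}\label{sec:limit}

\subsection{The invariant}
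We recall the construction from \cite[Section 2]{Watson2017}. A strong inversion $h$ on $K$ is an orientation preserving involution of $S^3$ that takes $K$ to itself and reverses its orientation. The quotient of the knot exterior is a ball $D^2\times I$, in which the fixed set descends to a tangle $T$ of two arcs. These run from $D^2\times\{0\}$ to $D^2\times\{1\}$, and we orient them in that direction. The closure $T(\frac10)$, which caps off the two ends separately, corresponds to the meridional filling and is the trivial knot.

Let $T(i)$ be obtained by adding $i$ half-twists to $T$ and closing it up as one closes a braid. By the Montesinos trick \cite{Montesinos}, the indexing can be chosen so that
\begin{equation}\label{eq:trick}
\Br_{T(i)}\cong S^3_i(K)\qquad\text{for all }i\in\bZ.
\end{equation}
Set $A_i=\Khred(T(i))$. The link $T(i+1)$ has one more positive half-twist than $T(i)$, and the two resolutions of this crossing are $T(i)$ and $T(\frac10)$. Thus \eqref{eq:triangle} provides maps $f_i\co A_{i+1}\to A_i$. The third term of the triangle is one dimensional, so exactness gives
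\begin{equation}\label{eq:one}
\dim\ker f_i+\dim\coker f_i=1.
\end{equation}

\begin{definition}[Watson]
Let $\boldA=\varprojlim A_i$ be the space of sequences $(x_i)_{i\in\bZ}$ with $x_i\in A_i$ and $f_i(x_{i+1})=x_i$. Let $\boldK$ be the subspace of those with $x_i=0$ for $i\ll0$. Then $\kh(K,h)=\boldA/\boldK$.
\end{definition}

\subsection{Counting dimensions}
For $n>0$ let $F_n=f_{-n}\circ\cdots\circ f_{n-1}\co A_n\to A_{-n}$. The next lemma is a formal property of inverse systems of finite vector spaces.

\begin{lemma}\label{lem:rank}
For all sufficiently large $n$ we have $\dim\kh(K,h)=\rank F_n$.
\end{lemma}

\begin{proof}
Inside the finite dimensional space $A_0$, the images of the maps $A_n\to A_0$ decrease with $n$ and the kernels of the maps $A_0\to A_{-n}$ increase. For large $n$ they are therefore equal to fixed subspaces $V$ and $Z$, and the image of $F_n$ is isomorphic to $V/(V\cap Z)$.

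The projection $\pi\co\boldA\to A_0$ has image $V$. Indeed, the preimages of any $x\in V$ in the spaces $A_n$, $n\ge0$, form an inverse system of non-empty finite sets, and such a system has non-empty limit. Moreover $\boldK=\pi^{-1}(Z)$ by definition. Hence $\boldA/\boldK\cong V/(V\cap Z)$ too.
\end{proof}

The same argument applies in each homological grading, so it makes no difference whether the limit is formed in graded or in ungraded vector spaces.

\begin{proposition}\label{prp:upper}
For all sufficiently large $n$,
\[\dim A_n+\dim A_{-n}\le 2n+2\dim\kh(K,h).\]
\end{proposition}

\begin{proof}
The dimension of the kernel is subadditive under composition, and so is the dimension of the cokernel (this is Sylvester's inequality). Applying \eqref{eq:one} to the $2n$ factors of $F_n$ gives
\[(\dim A_n-\rank F_n)+(\dim A_{-n}-\rank F_n)=\dim\ker F_n+\dim\coker F_n\le 2n.\]
Now use Lemma \ref{lem:rank}.
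\end{proof}

\section{Detecting the trivial knot}\label{sec:detect}

\subsection{Large surgeries}
In this subsection $K$ is any knot in $S^3$, $g$ is its genus and $K^*$ is its mirror image. Write $\HFK_d(K,s)$ for knot Floer homology in Maslov grading $d$ and Alexander grading $s$ \cite{OSz-knot,Rasmussen}.

We use the reduced model of the knot Floer complex (see \cite[Section 2]{HW2018}). This is a chain complex $C=\HFK(K)\otimes\bF[U]$ over $\bF[U]$, where $U$ has Maslov degree $-2$ and Alexander degree $-1$. The differential lowers the Maslov grading by one and does not raise the Alexander grading; on $C/UC$ it strictly lowers the Alexander grading. The homology $H_*(C)$ is $\bF[U]$, with generator in Maslov grading $0$. Let $C_s\subset C$ be the subcomplex spanned by the elements of Alexander grading at most $s$. In the notation of \cite{OSz-knot}, we have $C=C\{i\le0\}$ and $C_s/UC_s=C\{\max(i,j-s)=0\}$. We quote three standard results.

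\begin{itemize}
\item[(a)] \emph{Genus detection} \cite[Theorem 1.2]{OSz-genus}. The largest $s$ with $\HFK(K,s)\ne0$ is $g$.
\item[(b)] \emph{Symmetry} \cite[Section 3]{OSz-knot}. The mirror and conjugation symmetries give
\[\HFK_d(K,s)\cong\HFK_{-d}(K^*,-s)\cong\HFK_{2s-d}(K^*,s).\]
\item[(c)] \emph{Large surgery} \cite[Theorem 4.4]{OSz-knot}, \cite{Rasmussen}. For all sufficiently large $n$,
\[\HFhat(S^3_n(K))\cong\bigoplus_{-n/2<s\le n/2}H_*(C_s/UC_s).\]
\end{itemize}

Define $p(K)=\sum_{d>0}\dim\HFK_d(K,g)$. The device in the next proof, comparing the top knot Floer group with large surgery at $s=g-1$, goes back to Ozsv\'ath and Szab\'o \cite[Corollary 4.5]{OSz-knot}.

\begin{lemma}\label{lem:lower}
For all sufficiently large $n$ we have $\dim\HFhat(S^3_n(K))\ge n+2p(K)$.
\end{lemma}

\begin{proof}
Let $k_s$ be the dimension of the kernel of $U$ on $H_*(C_s)$. Since $C/C_s$ is finite dimensional, $H_*(C_s)$ is a finitely generated $\bF[U]$-module of rank one, so the cokernel of $U$ on it has dimension $k_s+1$. As $U$ is injective on $C_s$, it follows that $\dim H_*(C_s/UC_s)=2k_s+1$. By (c), for large $n$,
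\[\dim\HFhat(S^3_n(K))\ge n+2k_{g-1}.\]

By (a), the quotient $C/C_{g-1}$ is $\HFK(K,g)$, on which both the differential and $U$ are zero. Consider the exact sequence
\[H_d(C)\longrightarrow\HFK_d(K,g)\overset{\partial}{\longrightarrow}H_{d-1}(C_{g-1}).\]
For $d>0$ the first group vanishes, so $\partial$ is injective. Since $\partial$ commutes with $U$, its image lies in the kernel of $U$. Therefore $k_{g-1}\ge p(K)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By (b), $p(K^*)=\sum_{d<2g}\dim\HFK_d(K,g)$. Because $g>0$, every integer $d$ satisfies $d>0$ or $d<2g$, and so $p(K)+p(K^*)\ge\dim\HFK(K,g)$.

Recall that $S^3_{-n}(K)$ is $S^3_n(K^*)$ with its orientation reversed, and that $\dim\HFhat$ does not depend on orientation. For large $n$,
\begin{align*}
2n+2\dim\kh(K,h)&\ge\dim A_n+\dim A_{-n}&&\text{by Proposition \ref{prp:upper}}\\
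&\ge\dim\HFhat(S^3_n(K))+\dim\HFhat(S^3_n(K^*))&&\text{by \eqref{eq:cover} and \eqref{eq:trick}}\\
&\ge 2n+2p(K)+2p(K^*)&&\text{by Lemma \ref{lem:lower}}\\
&\ge 2n+2\dim\HFK(K,g).
\end{align*}
Finally, $\HFK(K,g)\ne0$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unknot}]
If $K$ is non-trivial then $\kh(K,h)\ne0$ by Theorem \ref{thm:bound}.

If $K$ is trivial then $h$ is the standard inversion \cite{Marumoto}, so $T$ is the trivial two-strand braid and $T(1)$ and $T(-1)$ are trivial knots. As in Watson's calculation, $F_1$ vanishes: both $A_1$ and $A_{-1}$ are supported in $q=0$, while $F_1$ lowers $q$ by one. Every sequence in $\boldA$ thus has $x_i=0$ for $i\le-1$, which means that $\boldA=\boldK$.
\end{proof}

\begin{remark}
If $\kh(K,h)=0$, then the first two inequalities in the display above already show that $S^3_n(K)$ and $S^3_{-n}(K)$ are L-spaces for large $n$. A reader content to quote, as the original proof does, that this forces $g=\tau(K)=-\tau(K^*)=-g$ may therefore omit Lemma \ref{lem:lower} in proving Theorem \ref{thm:unknot}.
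\end{remark}

\section{An example}\label{sec:example}

Let $K$ be the right-hand trefoil. The calculation in \cite[Section 4.1]{Watson2017} gives $\dim\kh(K,h)=4$, with $\dim A_n=n$ and $\dim A_{-n}=n+8$ for $n\ge5$. So Proposition \ref{prp:upper} is an equality here. The group $\HFK(K,1)$ is one dimensional and lies in Maslov grading $0$, so $p(K)=0$ and $p(K^*)=1$. Lemma \ref{lem:lower} is also sharp, as the surgeries $S^3_n(K)$ and $S^3_{-n}(K)$ have Floer homology of dimensions $n$ and $n+2$. Theorem \ref{thm:bound} gives $\dim\kh(K,h)\ge1$. The gap between $1$ and $4$ is accounted for by the higher differentials in the spectral sequence for $T(-n)$, which have total rank three.

\begin{thebibliography}{99}

\bibitem{BKM}
K.~L. Baker, M.~Kegel and D.~McCoy, \emph{Two curious strongly invertible L-space knots}, arXiv:2409.09833.

\bibitem{Hedden2009}
M.~Hedden, \emph{Khovanov homology of the 2-cable detects the unknot}, Math. Res. Lett. \textbf{16} (2009), 991--994.

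\bibitem{HW2010}
M.~Hedden and L.~Watson, \emph{Does Khovanov homology detect the unknot?}, Amer. J. Math. \textbf{132} (2010), 1339--1345.

\bibitem{HW2018}
M.~Hedden and L.~Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. (N.S.) \textbf{24} (2018), 997--1037.

\bibitem{Khovanov2000}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{Khovanov2003}
M.~Khovanov, \emph{Patterns in knot cohomology. I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem{KWZ-strong}
A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Khovanov homology and strong inversions}, arXiv:2104.13592.

\bibitem{KWZ-linear}
A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Khovanov multicurves are linear}, arXiv:2202.01460.

\bibitem{KM2011}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

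\bibitem{Marumoto}
Y.~Marumoto, \emph{Relations between some conjectures in knot theory}, Math. Sem. Notes Kobe Univ. \textbf{5} (1977), 377--388.

\bibitem{Montesinos}
J.~M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, in Knots, groups, and 3-manifolds, Ann. of Math. Studies \textbf{84}, Princeton Univ. Press, 1975, 227--259.

\bibitem{OSz-genus}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{OSz-knot}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OSz-lens}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem{OSz-branch}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

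\bibitem{Rasmussen}
J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003, arXiv:math/0306378.

\bibitem{Watson2012}
L.~Watson, \emph{Surgery obstructions from Khovanov homology}, Selecta Math. (N.S.) \textbf{18} (2012), 417--472.

\bibitem{Watson2017}
L.~Watson, \emph{Khovanov homology and the symmetry group of a knot}, Adv. Math. \textbf{313} (2017), 915--946, arXiv:1311.1085.

\end{thebibliography}

\end{document}
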